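\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dsg}{\mathrm{D_{sg}}}
\newcommand{\Der}{\mathrm{D}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ten}{\mathrm{T}}
\newcommand{\en}{\mathrm{e}}
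\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}

\title{A characterization of higher preprojective algebras by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally finite positively graded algebra is a $d$-preprojective algebra if and only if $\Ext^1$ is dual to $\Ext^{d-1}$, with a twist, between modules lying on opposite sides of degree zero. This strengthens the sufficient criterion of Amiot and Oppermann, and needs no Gorenstein or bimodule hypothesis. Under their vanishing condition we also show, in every Gorenstein dimension, that the twisted stably Calabi-Yau property implies its bimodule version. Finally we determine exactly which preprojective algebras satisfy their criterion.
\end{abstract}

\maketitle
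\tableofcontents

\section{Introduction}

To a finite dimensional algebra $\Lambda$ of global dimension at most $d-1$, higher Auslander-Reiten theory attaches the graded algebra
\[\Pi_d(\Lambda)=\Ten_\Lambda\Ext^{d-1}_\Lambda(D\Lambda,\Lambda),\]
see \cite{IO}. For $d=2$ and $\Lambda$ a path algebra, this is the preprojective algebra of Gelfand and Ponomarev. We call a graded algebra \emph{$d$-preprojective} if it is isomorphic, as a graded algebra, to some $\Pi_d(\Lambda)$. Our subject is the recognition of these algebras from their homological properties.

The algebras arising from $(d-1)$-representation infinite $\Lambda$ are exactly the bimodule $d$-Calabi-Yau algebras of Gorenstein parameter $1$, see \cite{Kel11,MM,AIR} and \cite[Theorem 4.35]{HIO}. Hanihara \cite{Han} has extended this correspondence to dg algebras and to other parameters. For a finite dimensional positively graded algebra $\Pi$, Amiot and Oppermann \cite[Theorem 3.1]{AO} proved that $\Pi$ is $d$-preprojective provided that
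\begin{itemize}
\item[(a)] $\Pi$ is Gorenstein of dimension at most $d-2$;
\item[(b)] $\RHom_{\Pi^\en}(\Pi,\Pi^\en)[d+1]\cong\Pi(1)$ in the singularity category $\Dsg(\gr\Pi^\en)$;
\item[(c)] $\Ext^j_{\gr\Pi^\en}(\Pi,\Pi^\en(i))=0$ for all $i<0$ and $j>0$.
\end{itemize}
They obtained the converse for $d\leq3$ and, using \cite{Dug}, for $(d-1)$-representation finite $\Lambda$. Higher preprojective algebras have since been studied through superpotentials \cite{GI,Boc}. For $d\geq4$ a finite dimensional preprojective algebra need not be Gorenstein, so a general characterization has to take a different form. Our main result gives one.

\begin{theorem}[Theorem \ref{thm.main}]\label{intro.A}
Let $d\geq2$, and let $\Pi=\bigoplus_{i\geq0}\Pi_i$ be a graded algebra with finite dimensional components. Then $\Pi$ is $d$-preprojective if and only if there is an isomorphism
\[D\Ext^1_{\gr\Pi}(X,Y(-1))\cong\Ext^{d-1}_{\gr\Pi}(Y,X),\]
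functorial in finite dimensional graded modules $X$ concentrated in degrees $\leq0$ and $Y$ concentrated in degrees $\geq0$.
\end{theorem}

For $d=2$ this duality is part of the well-known symmetry of $\Ext^1$ over a preprojective algebra, cf.\ \cite{CB}. The criterion of Amiot and Oppermann follows quickly (Corollary \ref{cor.AO}), even with (b) replaced by its consequence
\begin{itemize}
\item[(b$'$)] $(-1)[d]$ is a Serre functor of $\Dsg(\gr\Pi)$.
\end{itemize}

Our second result describes the Gorenstein algebras satisfying (b$'$) and (c), with no bound on the Gorenstein dimension. It uses Keller's derived $d$-preprojective algebra $\Gamma$ of $\Pi_0$. We call a morphism $\Gamma\to\Pi$ \emph{spherical} if $\End_{\Der(\Gamma)}(\Pi)=\Pi$ and $\Ext^i_\Gamma(\Pi,\Pi)=0$ for $i\neq0,d$. In the rest of the introduction the ground field is perfect.

\begin{theorem}[Theorem \ref{thm.spherical}]
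For a finite dimensional positively graded algebra $\Pi$ the following are equivalent:
\begin{enumerate}
\item $\Pi$ is Gorenstein and satisfies {\rm(b$'$)} and {\rm(c)};
\item $\Pi$ is Gorenstein and satisfies {\rm(b)} and {\rm(c)};
\item $\gldim\Pi_0<\infty$ and there is a spherical morphism $\Gamma\to\Pi$.
\end{enumerate}
Such an algebra is $d$-preprojective if and only if its Gorenstein dimension is at most $d-2$.
\end{theorem}

This settles the converse problem for the criterion (a), (b), (c). Recall that $\Lambda$ is \emph{$\tau_{d-1}$-finite} if $\gldim\Lambda\leq d-1$ and $\Pi_d(\Lambda)$ is finite dimensional. We write $\cU$ for the standard $(d-1)$-cluster tilting subcategory of $\Db(\md\Lambda)$.

\begin{theorem}[Corollary \ref{cor.bijection} and Theorem \ref{thm.range}]\label{intro.C}
Let $\Lambda$ be $\tau_{d-1}$-finite. Then $\Pi=\Pi_d(\Lambda)$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} if and only if
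\[\Ext^i_\Gamma(\Pi,\Pi)=0\quad\text{for }2\leq i\leq d/2.\]
This holds if $\Hom(\cU,\cU[i])=0$ for $g+1-d<i<0$, where $2g<d$. The bound $2g<d$ is optimal for every $d\geq4$.
\end{theorem}

The case $g=1$ gives the bimodule property for algebras with the vosnex property, which was left open in \cite[Remark 5.10]{AO}. Gorenstein and functorial Calabi-Yau properties under such vanishing conditions are due to Keller and Reiten \cite{KR} and Iyama and Oppermann \cite{IO} for $g\leq1$, and to Beligiannis \cite{Bel} for larger $g$. Theorem \ref{intro.C} adds the bimodule statement and the exact criterion. We also show that (c) follows from (a) for preprojective algebras when $d\leq4$, whereas for each $d\geq5$ some preprojective algebra satisfies (a) and (b) but not (c) (Proposition \ref{prop.c}).

\subsection*{Plan of the paper}
Section \ref{sec.prelim} collects facts about graded modules, singularity categories and derived preprojective algebras. Section \ref{sec.main} contains the proof of Theorem \ref{intro.A}. Spherical morphisms are treated in Section \ref{sec.spherical}. Section \ref{sec.converse} applies them to preprojective algebras and gives the examples.

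\subsection*{Notation}
We fix a field $k$ and an integer $d\geq2$, and put $n=d-1$ and $D=\Hom_k(-,k)$. Modules are right modules unless stated otherwise, and unadorned tensor products are over $k$. A \emph{positively graded algebra} is an algebra $\Pi=\bigoplus_{i\geq0}\Pi_i$ with all $\Pi_i$ finite dimensional. The word \emph{degree} refers to this grading; for complexes we say \emph{cohomological degree}. We put $M(p)_i=M_{p+i}$. Isomorphisms of functors are $k$-linear, and need not respect triangulated structures.

\section{Preliminaries}\label{sec.prelim}

\subsection{Graded modules}
Let $\Pi$ be positively graded and $\Lambda=\Pi_0$. We write $\gr\Pi$ for the category of finite dimensional graded modules. The groups $\Ext_{\gr\Pi}$ are computed among all graded modules. Let $\gr_{\leq0}\Pi$ and $\gr_{\geq0}\Pi$ be the subcategories of modules concentrated in the indicated degrees. We view $\Lambda$-modules as graded $\Pi$-modules in degree $0$, and write $\Pi_{>0}$ for the kernel of $\Pi\to\Lambda$.

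\begin{lemma}\label{lem.zero}
For $X\in\gr_{\leq0}\Pi$ and $Y\in\gr_{\geq0}\Pi$ there are functorial isomorphisms $\Ext^j_{\gr\Pi}(Y,X)\cong\Ext^j_\Lambda(Y_0,X_0)$.
\end{lemma}

\begin{proof}
Take a projective resolution $Q$ of $Y$ generated in degrees $\geq0$. Its degree zero part $Q_0$ is a projective resolution of $Y_0$ over $\Lambda$, and $\Hom_{\gr\Pi}(Q,X)=\Hom_\Lambda(Q_0,X_0)$.
\end{proof}

\subsection{Gorenstein algebras and singularity categories}
Suppose that $\Pi$ is finite dimensional. Put $\cD=\Db(\gr\Pi)$, and let $\cS=\Dsg(\gr\Pi)$ be its quotient by the perfect complexes. We write
\[(-)^\vee=\RHom_{\Pi^\en}(-,\Pi^\en),\qquad \nu=-\lten_\Pi D\Pi.\]
We have $\Pi^\vee\cong\RHom_\Pi(D\Pi,\Pi)$. The vanishing in (c) is automatic for $j=0$, so (c) says that the cohomology of $\Pi^\vee$ lies in degrees $\geq0$.

The algebra $\Pi$ is \emph{Gorenstein} if the injective dimension of $\Pi$ and the projective dimension of $D\Pi$ are finite. Their common value $g$ is the \emph{Gorenstein dimension}. In this case $D\Pi$ is invertible in $\Db(\gr\Pi^\en)$, with inverse $\Pi^\vee$. Moreover $\nu[-1]$ is a Serre functor of $\cS$, and hence (b) implies (b$'$); see \cite{Buc} and \cite[Theorem 2.12]{AO} with its proof. In the terminology of \cite{AO}, condition (b$'$) says that $\Pi$ is stably $(1)$-twisted $d$-Calabi-Yau.

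\begin{lemma}\label{lem.c}
A Gorenstein algebra $\Pi$ satisfies {\rm(c)} if and only if $\Ext^j_{\gr\Pi}(X,\Pi(i))=0$ for all $X\in\gr_{\leq0}\Pi$, $i<0$ and $j\geq0$.
\end{lemma}

\begin{proof}
Condition (c) is the case $X=D\Pi$. It implies the vanishing for $D\Pi(p)$ with $p\geq0$, and so for the injective hull of any $X\in\gr_{\leq0}\Pi$. The cosyzygy $\Omega^{-1}X$ again lies in $\gr_{\leq0}\Pi$. Hence
\[\Ext^j_{\gr\Pi}(X,\Pi(i))\cong\Ext^{j+m}_{\gr\Pi}(\Omega^{-m}X,\Pi(i))\]
for all $m\geq0$. The right hand side is zero for $m>g$.
\end{proof}

The two parts of the next lemma go back to Buchweitz \cite{Buc} and Orlov \cite{Orl}, respectively.

\begin{lemma}\label{lem.compare}
Let $\Pi$ be Gorenstein of dimension $g$, and let $X,Y\in\cD$. The map $\Hom_\cD(X,Y)\to\Hom_\cS(X,Y)$ is bijective in each of the following cases:
\begin{enumerate}
\item $X$ is a module, and $Y=Y'[j]$ for a module $Y'$ and some $j>g$;
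\item $\Hom_\cD(X,\Pi(i)[j])=0$ for all $i<0$ and $j\in\mathbb Z$, and the cohomology of $Y$ lies in degrees $\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a minimal projective resolution of $Y$, and let $\sigma_mQ$ be its subcomplex in cohomological degrees $\geq-m$. Any morphism from a perfect complex to $Y$ factors through some $\sigma_mQ$. Thus a morphism $X\to Y$ which vanishes in $\cS$ factors through some $\sigma_mQ$, and each morphism in $\cS$ is represented by a roof $X\to Q/\sigma_mQ\leftarrow Y$. So it suffices that
\[\Hom_\cD(X,\sigma_mQ)=0=\Hom_\cD(X,\sigma_mQ[1])\quad\text{for all }m.\]
In case (1) this holds because $Q$ lies in cohomological degrees $<-g$. In case (2) it holds because $Q$ is generated in degrees $\geq1$.
\end{proof}

\subsection{Derived preprojective algebras}
Let $\Lambda$ be a finite dimensional algebra of finite global dimension, and put $\Theta=\RHom_\Lambda(D\Lambda,\Lambda)[n]$. This is an invertible complex of bimodules, with inverse $D\Lambda[-n]$. Serre duality in $\Db(\md\Lambda)$ reads
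\begin{equation}\label{eq.serre}
\Hom(X\lten_\Lambda\Theta,Y)\cong D\Hom(Y,X[n]).
\end{equation}
If $\gldim\Lambda\leq n$, then $\Ho^i\Theta=0$ for $i>0$. With $E=\Ho^0\Theta$ we then have $\Pi_d(\Lambda)=\Ten_\Lambda E$, and for modules \eqref{eq.serre} becomes
\begin{equation}\label{eq.AR}
\Hom_\Lambda(X\otimes_\Lambda E,Y)\cong D\Ext^n_\Lambda(Y,X).
\end{equation}

Now let $k$ be perfect. Then $\Lambda$ is perfect over $\Lambda^\en$, and we represent $\Theta$ by a bounded complex of finitely generated projective bimodules. The \emph{derived $d$-preprojective algebra} is the dg algebra $\Gamma=\Ten_\Lambda\Theta$, graded by placing $\Theta$ in degree $1$. If $\gldim\Lambda\leq n$, then $\Ho^i\Gamma=0$ for $i>0$ and $\Ho^0\Gamma=\Pi_d(\Lambda)$.

\begin{theorem}[{\cite[Theorem 4.8]{Kel11}}]\label{thm.keller}
The graded dg bimodule $\Gamma$ is perfect over $\Gamma^\en$, and $\RHom_{\Gamma^\en}(\Gamma,\Gamma^\en)[d]\cong\Gamma(1)$.
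\end{theorem}

For the graded formulation see also the case $a=1$ of \cite[Theorem 1.3]{Han}. By \cite[Lemma 4.1]{Kel08} it follows that, in the ungraded derived category,
\begin{equation}\label{eq.CY}
D\Hom_{\Der(\Gamma)}(X,Y)\cong\Hom_{\Der(\Gamma)}(Y,X[d])
\end{equation}
whenever $X$ and $Y$ have finite dimensional total cohomology.

\section{Characterization of preprojective algebras}\label{sec.main}

In this section the field $k$ is arbitrary.

\subsection{Main result and idea of the proof}

\begin{theorem}\label{thm.main}
Let $\Pi$ be a positively graded algebra and $\Lambda=\Pi_0$. The following are equivalent:
\begin{enumerate}
\item $\gldim\Lambda\leq d-1$, and $\Pi\cong\Pi_d(\Lambda)$ as graded algebras;
\item there is an isomorphism
\begin{equation}\label{eq.duality}
D\Ext^1_{\gr\Pi}(X,Y(-1))\cong\Ext^{d-1}_{\gr\Pi}(Y,X),
\end{equation}
functorial in $X\in\gr_{\leq0}\Pi$ and $Y\in\gr_{\geq0}\Pi$.
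\end{enumerate}
\end{theorem}

For $X=\Lambda$, the duals of the two sides of \eqref{eq.duality} are represented by $\Pi_{>0}(1)$ and by $E\otimes_\Lambda\Pi$. Functoriality in $Y$ identifies these two modules. Functoriality in $X$ makes the identification $\Lambda$-linear on the left, which is why no bimodule hypothesis is needed.

\subsection{The degree zero part}

\begin{proposition}\label{prop.gldim}
Condition {\rm(2)} of Theorem \ref{thm.main} implies $\gldim\Lambda\leq n$.
\end{proposition}

\begin{proof}
Fix $X\in\md\Lambda$. For every $Y\in\md\Lambda$ we have $\Hom_{\gr\Pi}(X,Y(-1))=0$, so the functor $Y\mapsto\Ext^1_{\gr\Pi}(X,Y(-1))$ is left exact on $\md\Lambda$. By \eqref{eq.duality} and Lemma \ref{lem.zero}, the functor $\Ext^n_\Lambda(-,X)$ therefore sends monomorphisms to epimorphisms. Apply this to the inclusion of a syzygy $\Omega Z$ in a projective module. Since $n\geq1$, we get $\Ext^{n+1}_\Lambda(Z,X)\cong\Ext^n_\Lambda(\Omega Z,X)=0$.
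\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

(1)$\Rightarrow$(2). We may assume $\Pi=\Ten_\Lambda E$. A graded $\Pi$-module is then a sequence of $\Lambda$-modules $M_i$ with arbitrary $\Lambda$-linear maps $M_i\otimes_\Lambda E\to M_{i+1}$. The modules $X$ and $Y(-1)$ lie in degrees $\leq0$ and $\geq1$, respectively. An extension of $X$ by $Y(-1)$ therefore amounts to a single map $X_0\otimes_\Lambda E\to Y_0$, and different maps give inequivalent extensions. By \eqref{eq.AR} and Lemma \ref{lem.zero} we obtain functorial isomorphisms
\[\Ext^1_{\gr\Pi}(X,Y(-1))\cong\Hom_\Lambda(X_0\otimes_\Lambda E,Y_0)\cong D\Ext^n_{\gr\Pi}(Y,X).\]

(2)$\Rightarrow$(1). By Proposition \ref{prop.gldim} we may use \eqref{eq.AR}. Let $Y\in\gr_{\geq0}\Pi$, so that $\Hom_{\gr\Pi}(\Pi,Y(-1))=0$. The sequence $0\to\Pi_{>0}\to\Pi\to\Lambda\to0$ gives the first of the isomorphisms
\begin{align*}
\Hom_{\gr\Pi}(\Pi_{>0}(1),Y)&\cong\Ext^1_{\gr\Pi}(\Lambda,Y(-1))\\
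&\cong D\Ext^n_\Lambda(Y_0,\Lambda)&&\text{by \eqref{eq.duality} and Lemma \ref{lem.zero}}\\
&\cong\Hom_\Lambda(E,Y_0)&&\text{by \eqref{eq.AR}}\\
&\cong\Hom_{\gr\Pi}(E\otimes_\Lambda\Pi,Y).
\end{align*}
They are functorial in $Y$. They also commute with the maps induced by left multiplication by $\Lambda$. For the second and third this is functoriality in $X$, applied to the endomorphisms of $X=\Lambda$.

Apply Yoneda's lemma in the category of finite dimensional modules concentrated in degrees $0,\dots,m$. It gives an isomorphism of $(\Lambda,\Pi)$-bimodules between the quotients of $E\otimes_\Lambda\Pi$ and $\Pi_{>0}(1)$ by their parts of degree $>m$. By functoriality these isomorphisms are compatible as $m$ varies. We obtain an isomorphism of graded $(\Lambda,\Pi)$-bimodules
\[h\colon E\otimes_\Lambda\Pi\longrightarrow\Pi_{>0}(1).\]
We conclude as in \cite[Proposition 3.8]{AO}. The degree zero part of $h$ is a bimodule isomorphism $h_0\colon E\to\Pi_1$, and $h(x\otimes a)=h_0(x)a$. So the multiplication $\Pi_1\otimes_\Lambda\Pi_j\to\Pi_{j+1}$ is bijective for every $j\geq0$. By induction on the degree, the algebra map $\Ten_\Lambda E\to\Pi$ extending $h_0$ is bijective.\qed

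\begin{corollary}\label{cor.AO}
A finite dimensional positively graded algebra satisfying {\rm(a)}, {\rm(b$'$)} and {\rm(c)} is $d$-preprojective.
\end{corollary}

\begin{proof}
Suppose first only that $\Pi$ is Gorenstein of some dimension $g$ and satisfies (b$'$) and (c). For $X\in\gr_{\leq0}\Pi$, $Y\in\gr_{\geq0}\Pi$ and $j>g$ there are functorial isomorphisms
\begin{equation}\label{eq.range}
\begin{aligned}
D\Hom_\cD(X,Y(-1)[d-j])&\cong D\Hom_\cS(X,Y(-1)[d-j])\\
&\cong\Hom_\cS(Y,X[j])\cong\Ext^j_{\gr\Pi}(Y,X).
\end{aligned}
\end{equation}
The first comes from Lemmas \ref{lem.c} and \ref{lem.compare}(2), the second from (b$'$), and the third from Lemma \ref{lem.compare}(1). Under (a) we may take $j=d-1$, which gives \eqref{eq.duality}.
\end{proof}

\section{Arbitrary Gorenstein dimension}\label{sec.spherical}

From now on $k$ is perfect. In this section $\Pi$ is a finite dimensional positively graded algebra and $\Lambda=\Pi_0$. When $\gldim\Lambda<\infty$, a \emph{morphism} $\Gamma\to\Pi$ means a morphism of graded dg algebras which is the identity in degree $0$.

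\subsection{Spherical morphisms}

\begin{definition}
A morphism $\Gamma\to\Pi$ is \emph{spherical} if left multiplication $\Pi\to\End_{\Der(\Gamma)}(\Pi)$ is bijective and $\Ext^i_\Gamma(\Pi,\Pi)=0$ for all $i\in\mathbb Z\setminus\{0,d\}$.
\end{definition}

The name follows Seidel and Thomas \cite{ST}. The triangle \eqref{eq.G} below, with $G\cong\Pi^\vee$, has the form occurring in relative Calabi-Yau structures \cite{BD}. For their relation to spherical functors see \cite{KPS}.

\begin{theorem}\label{thm.spherical}
The following are equivalent:
\begin{enumerate}
\item $\Pi$ is Gorenstein and satisfies {\rm(b$'$)} and {\rm(c)};
\item $\Pi$ is Gorenstein and satisfies {\rm(b)} and {\rm(c)};
\item $\gldim\Lambda<\infty$ and there is a spherical morphism $\Gamma\to\Pi$.
\end{enumerate}
Suppose that these conditions hold, and let $g$ be the Gorenstein dimension. Then $\gldim\Lambda\leq\max\{g,d-1\}$. If $g\leq d-1$, then $\Pi$ is a quotient of $\Pi_d(\Lambda)$. Finally, $\Pi$ is $d$-preprojective if and only if $g\leq d-2$, and in that case the canonical morphism $\Gamma\to\Pi_d(\Lambda)$ is spherical.
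\end{theorem}

The implication (2)$\Rightarrow$(1) was recalled in Section \ref{sec.prelim}. We prove (3)$\Rightarrow$(2) first, and then (1)$\Rightarrow$(3).

\subsection{The bimodule property}
Assume that $\gldim\Lambda<\infty$, and let $f\colon\Gamma\to\Pi$ be any morphism. Put $P=\Pi\lten_\Gamma\Pi$. Define $G$ by completing the multiplication map to a triangle
\begin{equation}\label{eq.G}
G(-1)[d]\longrightarrow P\longrightarrow\Pi\longrightarrow
\end{equation}
of complexes of graded $\Pi$-bimodules, and put $C=G\lten_\Pi D\Pi$.

\begin{lemma}\label{lem.G}
\begin{enumerate}
\item The complex $P$ is perfect over $\Pi^\en$. The complex $G$ is perfect over $\Pi$ on each side, and its cohomology lies in degrees $\geq0$.
\item If $f$ is spherical, then $C\cong\Pi$ in $\Db(\gr\Pi^\en)$.
\item If $C\cong\Pi$ in the derived category of vector spaces, then $f$ is spherical.
\end{enumerate}
\end{lemma}

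\begin{proof}
The bimodule $P$ is induced from the $\Gamma$-bimodule $\Gamma$. By Theorem \ref{thm.keller} it is perfect, and $P^\vee\cong P(1)[-d]$. In particular $G$ is perfect on each side. Moreover $P$ lies in degrees $\geq0$, and in degree $0$ the map $P\to\Pi$ is the isomorphism $\Lambda\lten_\Lambda\Lambda\to\Lambda$. This proves (1).

There are isomorphisms of complexes of graded bimodules
\[M:=\RHom_\Gamma(\Pi,\Pi)\cong\RHom_\Pi(P,\Pi)\cong P^\vee\lten_\Pi D\Pi\cong P\lten_\Pi D\Pi(1)[-d].\]
The middle one comes from the natural isomorphism $\Hom_\Pi(Q,\Pi)\cong Q^\vee\otimes_\Pi D\Pi$ for finitely generated projective bimodules $Q$. So \eqref{eq.G} yields a triangle
\[C\longrightarrow M\longrightarrow D\Pi(1)[-d]\longrightarrow.\]
Up to shifts, its second map is the action map $\Pi\lten_\Gamma D\Pi\to D\Pi$. This map is split, as a map of complexes of vector spaces, by $f\otimes1$. Thus
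\[\Ho^iC\cong\Ho^iM\ \text{ for }i\neq d,\qquad \dim\Ho^dC=\dim\Ho^dM-\dim\Pi.\]
By \eqref{eq.CY} we have $\dim\Ho^dM=\dim\Ho^0M$. Finally, left multiplication $\Pi\to\Ho^0M$ is a map of graded bimodules. It is injective, as one sees from the action on $\Ho^0\Pi=\Pi$. Statements (2) and (3) follow.
\end{proof}

The Calabi-Yau property enters the next proof as it does in Bridgeland's criterion for equivalences \cite{Bri}.

\begin{proposition}\label{prop.bimodule}
If $f$ is spherical, then $\Pi$ is Gorenstein, $G\cong\Pi^\vee$, and {\rm(b)} and {\rm(c)} hold.
\end{proposition}

\begin{proof}
To prove that $\Pi$ is Gorenstein we forget the grading. Since $G$ is perfect on each side, $\Phi=-\lten_\Pi G$ and its right adjoint $\Psi=\RHom_\Pi(G,-)$ preserve $\Db(\md\Pi)$, and $\Phi$ preserves perfect complexes. By Lemma \ref{lem.G}(2) we have $\nu\Phi\cong\mathrm{id}$. As $\nu$ is fully faithful on perfect complexes, so is $\Phi$. Hence the unit $\mathrm{id}\to\Psi\Phi$ is invertible at $\Pi$. Both functors commute with direct sums, so the unit is invertible everywhere.

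We claim that $\Phi$ is an autoequivalence of $\Db(\md\Pi)$. Let $S$ be a simple module, and complete the counit to a triangle
\[\Phi\Psi S\longrightarrow S\longrightarrow X\xrightarrow{\ w\ }\Phi\Psi S[1].\]
The Grothendieck group of $\Db(\md\Pi)$ is free of finite rank, and $\Psi\Phi$ induces the identity on it. So $\Phi\Psi$ does too, and $[X]=0$.

Since $\Psi X=0$, we have $\Hom_{\Der(\Pi)}(\Phi Y,X)=0$ for all $Y\in\Db(\md\Pi)$. By \eqref{eq.G}, the object $\Phi Y\lten_\Gamma\Pi=\Phi Y\lten_\Pi P$ is an extension of $\Phi Y$ by $\Phi^2Y[d]$. Adjunction therefore gives $\Hom_{\Der(\Gamma)}(\Phi Y,X)=0$ for all such $Y$. By \eqref{eq.CY}, the restriction of $w$ to $\Gamma$ vanishes, so $w$ is zero in cohomology. Thus $\Ho^*X$ is a quotient of $S$, and $[X]=0$ forces $X=0$. The image of $\Phi$ contains all simple modules, which proves the claim.

Write $\Pi\cong\Phi Y$. Equivalences of $\Db(\md\Pi)$ preserve perfect complexes, so $D\Pi\cong\nu\Phi Y\cong Y$ is perfect. Also $\Pi\cong\nu G$ has finite injective dimension. Hence $\Pi$ is Gorenstein.

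Now $D\Pi$ is invertible in $\Db(\gr\Pi^\en)$, and Lemma \ref{lem.G}(2) gives $G\cong\Pi^\vee$. Conditions (b) and (c) follow from \eqref{eq.G} and Lemma \ref{lem.G}(1).
\end{proof}

\subsection{Construction of a spherical morphism}
Assume condition (1) of Theorem \ref{thm.spherical}. For $\Lambda$-modules $X$, $Y$ and $j\geq d$, the first term of \eqref{eq.range} is zero. By Lemma \ref{lem.zero} this shows that $\gldim\Lambda\leq\max\{g,n\}$. In particular $\Theta$ and $\Gamma$ are defined. Put $K=\Theta\otimes_\Lambda\Pi$, generated in degree $0$.

\begin{proposition}\label{prop.triangle}
In the derived category of graded $(\Lambda,\Pi)$-bimodules there is a triangle
\begin{equation}\label{eq.key}
\nu^{-1}\Lambda[n]\longrightarrow K\xrightarrow{\ h\ }\Pi_{>0}(1)\longrightarrow.
\end{equation}
Every morphism $K\to\Pi_{>0}(1)$ in $\cD$ is of the form $u\circ h$.
\end{proposition}

\begin{proof}
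The complex of $(\Lambda,\Pi)$-bimodules $\nu K[-n]=\Theta[-n]\otimes_\Lambda D\Pi$ lies in degrees $\leq0$. Its degree zero part is the subcomplex $\Theta[-n]\otimes_\Lambda D\Lambda\cong\Lambda$. Let $I$ be the quotient, which lies in degrees $<0$. With $Z=\nu^{-1}I[n]$ we get a triangle of complexes of bimodules
\[\nu^{-1}\Lambda[n]\longrightarrow K\longrightarrow Z\longrightarrow.\]
For degree reasons $\Hom_\cD(\nu^{-1}\Lambda[n],Z)=\Hom_\cD(\Lambda,I)=0$. So both assertions follow once we identify $Z$ with $\Pi_{>0}(1)$.

Let $\cW\subseteq\cD$ be the full subcategory of objects $W$ with cohomology in degrees $\geq0$ such that $\Hom_\cD(W,\Pi(i)[j])=0$ for all $i\leq0$ and $j\in\mathbb Z$. Lemma \ref{lem.compare}(2), applied to $\cW(-1)$, shows that $\cW\to\cS$ is fully faithful.

We have $\Pi_{>0}(1)\in\cW$, by Lemma \ref{lem.c} and the sequence $0\to\Pi_{>0}\to\Pi\to\Lambda\to0$. We also have $Z\in\cW$. Indeed, by (c) the cohomology of $\nu^{-1}\Lambda=\Lambda\lten_\Pi\Pi^\vee$ lies in degrees $\geq0$, hence so does that of $Z$. Moreover, for $i\leq0$,
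\[\Hom_\cD(Z,\Pi(i)[j])\cong\Hom_\cD(I[n],D\Pi(i)[j])\cong D\big(\Ho^{n-j}(I)_{-i}\big)=0.\]

By (b$'$) and the uniqueness of Serre functors, $\nu[-1]\cong(-1)[d]$ on $\cS$. Since $K$ is perfect, we get isomorphisms
\[Z\cong\nu^{-1}\Lambda[d]\cong\Lambda(1)[-1]\cong\Pi_{>0}(1)\quad\text{in }\cS.\]
They commute with left multiplication by each element of $\Lambda$. For the outer two, this is because they come from the derived category of bimodules. For the middle one, it is because it is an isomorphism of functors evaluated at $\Lambda$.

As $\cW\to\cS$ is fully faithful, the composite lifts to an isomorphism in $\cD$ which still commutes with these multiplications. Consequently $\Ho^iZ=0$ for $i\neq0$, and $\Ho^0Z\cong\Pi_{>0}(1)$ as graded $(\Lambda,\Pi)$-bimodules. By truncation, $Z\cong\Pi_{>0}(1)$ in the derived category of bimodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spherical}]
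Proposition \ref{prop.bimodule} gives (3)$\Rightarrow$(2). Assume (1); the bound on $\gldim\Lambda$ was obtained above.

Since $K$ is a bounded complex of projective $(\Lambda,\Pi)$-bimodules, $h$ is represented by a chain map. Its degree zero part $h_0\colon\Theta\to\Pi_1$ extends to a morphism $f\colon\Gamma\to\Pi$. The exact sequence of dg $(\Lambda,\Gamma)$-bimodules
\begin{equation}\label{eq.resolution}
0\longrightarrow\Theta\otimes_\Lambda\Gamma(-1)\longrightarrow\Gamma\longrightarrow\Lambda\longrightarrow0
\end{equation}
shows that $\Lambda\lten_\Pi P=\Lambda\lten_\Gamma\Pi$ is the cone of the composite
\[K(-1)\xrightarrow{h(-1)}\Pi_{>0}\longrightarrow\Pi.\]
By the octahedral axiom, the fibre of $\Lambda\lten_\Pi P\to\Lambda$ is the cone of $h(-1)$, which is $\nu^{-1}\Lambda(-1)[d]$. Comparing with \eqref{eq.G}, we find
\[\Lambda\lten_\Pi G\cong\nu^{-1}\Lambda\qquad\text{and hence}\qquad\Lambda\lten_\Pi C\cong\Lambda\]
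as complexes of $(\Lambda,\Pi)$-bimodules. Let $Q$ be a minimal projective resolution of $C$ as a complex of left $\Pi$-modules. Since $\Pi_{>0}$ is nilpotent, $\Lambda\otimes_\Pi Q$ is a minimal projective resolution of the left $\Lambda$-module $\Lambda$, and therefore $Q\cong\Pi$. By Lemma \ref{lem.G}(3), $f$ is spherical. This proves (3).

For the remaining statements, note that $g$ is the largest $j$ for which $\Ho^j(\nu^{-1}\Lambda)=\Ext^j_\Pi(D\Pi,\Lambda)$ is nonzero. This is because $\pd D\Pi=g$ and every simple $\Pi$-module is a quotient of $\Lambda$. Suppose that $\gldim\Lambda\leq n$, as is the case if $g\leq n$ or if $\Pi$ is $d$-preprojective. Then $\Ho^iK=0$ for $i>0$ and $\Ho^0K=E\otimes_\Lambda\Pi$. The cohomology sequence of \eqref{eq.key} shows that
\[\Ho^0h\colon E\otimes_\Lambda\Pi\longrightarrow\Pi_{>0}(1)\]
is surjective if and only if $g\leq n$, and bijective if and only if $g\leq n-1$. By induction on the degree, $\Ho^0f\colon\Pi_d(\Lambda)\to\Pi$ is surjective in the first case and bijective in the second. In the second case $f$ differs from the canonical morphism by an isomorphism, so the canonical morphism is spherical.

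Conversely, let $\Pi$ be $d$-preprojective. Then there is a morphism $h'\colon K\to\Pi_{>0}(1)$ with $\Ho^0h'$ bijective. By Proposition \ref{prop.triangle} we have $h'=u\circ h$. So $\Ho^0h$ is an injection between spaces of the same finite dimension. It is therefore bijective, and $g\leq d-2$.
\end{proof}

\begin{example}
Let $\Lambda$ be $n$-representation infinite \cite{HIO}. Then the derived tensor power $\Theta^j$ is concentrated in cohomological degree $0$ for $j\geq0$, and in cohomological degree $n$ for $j<0$. Fix $m\geq1$, and let $\Pi$ be the quotient of $\Pi_d(\Lambda)$ by its part of degree $\geq m$. As a $\Gamma$-module, $\Pi$ is the cone of $\Theta^m\otimes_\Lambda\Gamma(-m)\to\Gamma$. So the degree $j$ part of $\RHom_\Gamma(\Pi,\Pi)$ is $\Pi_j$ for $j\geq0$, is $\Theta^j[-1]$ for $-m\leq j<0$, and is zero otherwise. Thus $\Gamma\to\Pi$ is spherical. These algebras satisfy the conditions of Theorem \ref{thm.spherical} with $g>d-2$.
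\end{example}

\section{Stably Calabi-Yau properties of preprojective algebras}\label{sec.converse}

In this section $\Lambda$ is $\tau_{d-1}$-finite and $\Pi=\Pi_d(\Lambda)=\Ho^0\Gamma$.

\subsection{The exact criterion}
The modules over $\Pi$ form the heart of the standard $t$-structure on $\Der(\Gamma)$. So $\End_{\Der(\Gamma)}(\Pi)=\Pi$ and $\Ext^i_\Gamma(\Pi,\Pi)=0$ for $i<0$. For $m\geq1$ we have moreover
\begin{equation}\label{eq.gap}
\Ho^i\Gamma=0\text{ for }-m<i<0\quad\Longrightarrow\quad\Ext^i_\Gamma(\Pi,\Pi)=0\text{ for }0<i\leq m.
\end{equation}
Indeed, the cone of $\Gamma\to\Pi$ then lies in cohomological degrees $\leq-m-1$, and $\Ext^i_\Gamma(\Gamma,\Pi)=0$ for $i\neq0$.

\begin{corollary}\label{cor.bijection}
The algebra $\Pi$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)} if and only if $\Ext^i_\Gamma(\Pi,\Pi)=0$ for $2\leq i\leq d/2$. The assignment $\Lambda\mapsto\Pi_d(\Lambda)$ is a bijection from the isomorphism classes of $\tau_{d-1}$-finite algebras with this vanishing to those of finite dimensional positively graded algebras satisfying {\rm(a)}, {\rm(b$'$)} and {\rm(c)}.
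\end{corollary}

\begin{proof}
By \eqref{eq.gap} with $m=1$ we always have $\Ext^1_\Gamma(\Pi,\Pi)=0$. By \eqref{eq.CY}, the stated vanishing is therefore equivalent to the canonical morphism being spherical. Now apply Theorem \ref{thm.spherical}. The inverse assignment is $\Pi\mapsto\Pi_0$.
\end{proof}

\subsection{Vanishing of negative extensions}
We have $\cU=\add\{\Theta^j\mid j\in\mathbb Z\}\subseteq\Db(\md\Lambda)$. For $0\leq g\leq d-2$ consider the condition
\begin{equation}\tag{$\mathrm V_g$}
\Hom_{\Db(\md\Lambda)}(\cU,\cU[i])=0\quad\text{for }g-n<i<0.
\end{equation}
Condition $(\mathrm V_1)$ is the vosnex property of \cite{IO}. For $j<0$ the complex $\Theta^j$ has no negative cohomology, since $\gldim\Lambda\leq n$. So $(\mathrm V_g)$ says that $\Ho^i\Gamma=0$ for $g-n<i<0$.

\begin{theorem}\label{thm.range}
Let $0\leq g\leq d-2$.
\begin{enumerate}
\item Suppose that $2g<d$. Then $\Lambda$ satisfies $(\mathrm V_g)$ if and only if $\Pi$ is Gorenstein of dimension at most $g$ and satisfies {\rm(b)} and {\rm(c)}.
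\item Suppose that $2g\geq d$. Then there is a $\tau_{d-1}$-finite algebra satisfying $(\mathrm V_g)$ whose $d$-preprojective algebra is not Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(1)}]
Assume $(\mathrm V_g)$. By \eqref{eq.gap} we have $\Ext^i_\Gamma(\Pi,\Pi)=0$ for $0<i\leq n-g$. The inequality $2g<d$ gives $n-g\geq\lfloor d/2\rfloor$, so (a), (b) and (c) hold by Corollary \ref{cor.bijection}. By \cite[Theorem 4.2]{AO}, an algebra satisfying (a), (b) and (c) has Gorenstein dimension
\[n+\max\{i<0\mid\Hom(\cU,\cU[i])\neq0\}.\]
This gives the bound on the Gorenstein dimension, and also the converse.
\end{proof}

Our examples rest on two lemmas. For the first, compare \cite[Lemma 4.6]{AO}.

\begin{lemma}\label{lem.test}
If $\Ext^l_\Lambda(D\Lambda,\Pi)=0$ for $g<l<n$, then $(\mathrm V_g)$ holds.
\end{lemma}

\begin{proof}
We show by induction on $j\geq0$ that $\Ho^i\Theta^j=0$ for $g-n<i<0$. If this holds for $j$, then the fibre of $\Theta^j\to\Pi_j$ lies in cohomological degrees $\leq g-n$. So does its derived tensor product with $\Theta$. Hence $\Ho^i\Theta^{j+1}\cong\Ho^i(\Pi_j\lten_\Lambda\Theta)\cong\Ext^{n+i}_\Lambda(D\Lambda,\Pi_j)$ for $i>g-n$.
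\end{proof}

\begin{lemma}\label{lem.extension}
Let $\Lambda'$ be $\tau_{d-1}$-finite and $\Pi'=\Pi_d(\Lambda')$. Let $N\in\md\Lambda'$ have projective dimension at most $d-3$, and put $V=N\otimes_{\Lambda'}\Pi'$. Then
\[\Lambda=\begin{pmatrix}k&N\\0&\Lambda'\end{pmatrix}\text{ is $\tau_{d-1}$-finite, and }\quad\Pi_d(\Lambda)\cong\begin{pmatrix}k&V\\0&\Pi'\end{pmatrix}.\]
Suppose moreover that $\Pi'$ is Gorenstein of dimension $g'$ and satisfies {\rm(b)}, and that $\pd_{\Pi'}V<\infty$. Then $\Pi=\Pi_d(\Lambda)$ is Gorenstein of dimension at most $g'+1$ and satisfies {\rm(b)}.
\end{lemma}

\begin{proof}
Let $e$ be the identity element of $\Lambda'$, and let $S_u$ be the simple module at $u=1-e$. Each $\Lambda$-module $Y$ has the submodule $Ye$, with quotient in $\add S_u$. Since $e\Lambda=\Lambda'$, we have $\Ext^j_\Lambda(Ye,X)\cong\Ext^j_{\Lambda'}(Ye,Xe)$. As $\pd S_u\leq n-1$, it follows that $\gldim\Lambda\leq n$ and $\Ext^n_\Lambda(Y,\Lambda)\cong\Ext^n_{\Lambda'}(Ye,\Lambda e)$. Applying \eqref{eq.AR} to both algebras, we get $E\cong\Lambda e\otimes_{\Lambda'}\Pi'_1$ as bimodules. Taking tensor powers gives the description of $\Pi$.

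The same remarks on modules apply over $\Pi$. Under the further hypotheses, $V$ has projective and injective dimension at most $g'$ over $\Pi'$. So $\pd_\Pi S_u\leq g'+1$. Since $(D\Pi)e=D\Pi'$, we get $\pd D\Pi\leq g'+1$. Since $\Pi e=V\oplus\Pi'$, we get $\Ext^j_\Pi(Y,\Pi)=0$ for all $Y$ and all $j>g'+1$.

For (b), consider the functor $\iota=\Pi e\lten_{\Pi'}-\lten_{\Pi'}e\Pi$. It preserves bounded complexes and perfect complexes of bimodules. We have $\iota(\Pi')=\Pi e\Pi$. The bimodule $\Pi/\Pi e\Pi$ is perfect, being the tensor product of the projective left module $\Pi u$ with $S_u$. Hence $\Pi\cong\iota(\Pi')$ and $\Pi^\vee\cong\iota(\Pi')^\vee$ in $\Dsg(\gr\Pi^\en)$. Finally $e\Pi\otimes\Pi e$ is perfect over $(\Pi')^\en$, so
\[\iota(\Pi')^\vee\cong\RHom_{(\Pi')^\en}(\Pi',e\Pi\otimes\Pi e)\cong\iota\big(\RHom_{(\Pi')^\en}(\Pi',(\Pi')^\en)\big).\]
Thus applying $\iota$ to (b) for $\Pi'$ gives (b) for $\Pi$.
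\end{proof}

For $m\geq1$ let $B_m$ be the radical square zero algebra with quiver $0\to1\to\dots\to m$. Our convention is that the simple module $S_0$ has the projective resolution $P_m\to\dots\to P_0$. The only non-projective indecomposable injective is $S_0$. The resolution shows that $\Ext^l_{B_m}(DB_m,B_m)$ is zero for $0<l<m$ and one dimensional for $l=m$. Hence $\Pi_{m+1}(B_m)$ is the radical square zero algebra obtained by adding an arrow $m\to0$ of degree $1$. Its degree $1$ part is the injective right module $S_0$. By Lemma \ref{lem.test}, $B_m$ satisfies $(\mathrm V_0)$ with $m$ in place of $n$.

\begin{proof}[Proof of Theorem \ref{thm.range}{\rm(2)}]
We have $2\leq g<n$ and $n-g+1\leq g$. Apply Lemma \ref{lem.extension} to $\Lambda'=B_n$ and $N=S_g$, which has projective dimension $n-g\leq d-3$. Here $V=S_g$. So $\Lambda$ and $\Pi$ are the radical square zero algebras obtained from $B_n$ and $\Pi_d(B_n)$ by adding an arrow $u\to g$. The injective $\Pi$-module $S_u$ has infinite projective dimension, so $\Pi$ is not Gorenstein.

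As a right $\Lambda$-module, $\Pi$ is the sum of $\Lambda$ and the injective module $S_0$. By Lemma \ref{lem.test} it remains to check that $\Ext^l_\Lambda(D\Lambda,\Lambda)=0$ for $g<l<n$. The non-projective indecomposable injectives are $S_0$, $S_u$ and the injective hull of $S_g$. The last two have syzygy $S_g$, and hence projective dimension $n-g+1\leq g$. The groups $\Ext^l_\Lambda(S_0,\Lambda)$ are computed by the complex $\Lambda e_0\to\dots\to\Lambda e_n$. For $0<l<n$ the cocycles in $\Lambda e_l$ are spanned by the arrows ending at $l$, and the coboundaries by the arrow from $l-1$. So the cohomology vanishes there unless $l=g$.
\end{proof}

\subsection{The vanishing condition (c)}

\begin{proposition}\label{prop.c}
\begin{enumerate}
\item If $\Pi=\Pi_d(\Lambda)$ is Gorenstein of dimension at most $\min\{2,d-2\}$, then it satisfies {\rm(c)}.
\item For every $d\geq5$ there is a finite dimensional $d$-preprojective algebra of Gorenstein dimension $3$ which satisfies {\rm(a)} and {\rm(b)}, but not {\rm(c)}.
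\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem.c} and d\'evissage, it suffices to show that $\Ext^j_{\gr\Pi}(X,\Pi(i))=0$ for $X\in\md\Lambda$, $i<0$ and $j\leq\min\{2,d-2\}$. For $j\leq2$, the $j$-th extension group in the heart of a $t$-structure embeds in the corresponding morphism group of the triangulated category. So our group embeds in $\Ext^j_{\gr\Gamma}(X,\Pi(i))$. Applying $X\lten_\Lambda-$ to \eqref{eq.resolution} and using \eqref{eq.serre}, we identify the latter with
\[\Hom_{\Db(\md\Lambda)}(X\lten_\Lambda\Theta,\Pi_{i+1}[j-1])\cong D\Ext^{d-j}_\Lambda(\Pi_{i+1},X).\]
This is zero, because $\Pi_{i+1}$ is $\Lambda$ or $0$, and $d-j>0$.

(2) Let $A$ be the Kronecker algebra and $B=B_{n-1}$. Let $E_A$ and $E_B$ be the degree $1$ parts of $\Pi_2(A)$ and $\Pi_n(B)$. The algebra $\Lambda''=A\otimes B$ has global dimension $n$, and its complex $\Theta$ is the tensor product of those of $A$ and $B$. For $A$, all non-negative powers of this complex are modules. Hence $\Lambda''$ satisfies $(\mathrm V_1)$, and
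\[\Pi''=\Pi_d(\Lambda'')=\Lambda''\oplus(E_A\otimes E_B).\]
By Theorem \ref{thm.range}(1), $\Pi''$ has Gorenstein dimension at most $1$ and satisfies (b).

Let $R$ be an indecomposable $A$-module of dimension vector $(1,1)$. It is fixed by the Auslander-Reiten translation, so $R\lten_AE_A\cong R$ and $E_A\lten_ADR\cong DR$. Also $\Tor^A_1(R,DR)\cong D\Ext^1_A(R,R)\neq0$. Consider the right $\Lambda''$-module $N=R\otimes B$ and the left $\Lambda''$-module $L=DR\otimes B$. Both have projective dimension $1$, and
\begin{equation}\label{eq.tor}
\Tor_1^{\Lambda''}(N,\Pi'')=0=\Tor_1^{\Lambda''}(\Pi'',L),\qquad\Tor_1^{\Lambda''}(N,\Pi''_1\otimes_{\Lambda''}L)\neq0.
\end{equation}
In particular $\Pi''\otimes_{\Lambda''}L$ has finite projective dimension over $\Pi''$. Put
\[\Lambda'=\begin{pmatrix}\Lambda''&L\\0&k\end{pmatrix},\qquad\Pi'=\begin{pmatrix}\Pi''&\Pi''\otimes_{\Lambda''}L\\0&k\end{pmatrix}.\]
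Lemma \ref{lem.extension}, applied to the opposite algebras, shows that $\Pi'\cong\Pi_d(\Lambda')$ has Gorenstein dimension at most $2$ and satisfies (b).

Let $e$ be the identity element of $\Lambda''$, and let $S_v=(1-e)\Pi'$, a simple projective module. Put $N'=N\otimes_{\Lambda''}e\Lambda'$. A projective resolution $Q_1\to Q_0$ of $N$ gives an exact sequence
\[0\to T\to Q_1\otimes_{\Lambda''}e\Pi'\to Q_0\otimes_{\Lambda''}e\Pi'\to N'\otimes_{\Lambda'}\Pi'\to0,\]
where $T=\Tor_1^{\Lambda''}(N,e\Pi')$. By \eqref{eq.tor}, $T$ is a sum of shifts of $S_v$, and $S_v(-1)$ occurs. So this sequence is a projective resolution. Its degree zero part shows that $\pd N'\leq2\leq d-3$.

Applying Lemma \ref{lem.extension} to $N'$, we obtain a $d$-preprojective algebra $\Pi$ of Gorenstein dimension at most $3$ which satisfies (b). The module $S_v$ remains projective over $\Pi$. Since $S_ve=0$, we have
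\[\Ext^3_{\gr\Pi}(S_u,S_v(-1))\cong\Hom_{\gr\Pi'}(T,S_v(-1))\neq0.\]
So the Gorenstein dimension is $3$, and (c) fails by Lemma \ref{lem.c}.
\end{proof}

\end{document}
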